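\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,times}
\usepackage[left=1.2in,right=1.2in,top=1.3in,bottom=1.3in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\sO}{\mathscr O}

\title[The maximal hard-core model at high activity]{A short proof of phase coexistence\\ in the maximal hard-core model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The maximal hard-core model is supported on the maximal independent sets of $\Z^2$ and gives weight $\lambda$ to each occupied site. Wang, Barg, and Kashyap proved that it has more than one Gibbs measure for every $\lambda>6.3506$. We give a short proof of their theorem. The main observation is that a contour splits a maximal independent set into two parts, each of which dominates exactly its own side. This shows, without case analysis, that erasing a contour preserves independence and maximality. One boundary condition and one direction of shift suffice, and the contours are ordinary cycles of the dual lattice. From earlier work on the hard-core model we import only a numerical bound on the growth rate of taxi walks, which is also the source of the constant in the original proof.
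\end{abstract}

\maketitle

\section{Introduction}

A set of sites of the square lattice is a \emph{maximal independent set} (MIS) if no two of its sites are adjacent and every other site has a neighbor in it. Such sets form a recoverable system: the bit stored at a site can be read off from the four adjacent bits. With this application in mind, Wang, Barg, and Kashyap \cite{WBK} studied the \emph{maximal hard-core model}, in which an MIS receives a factor $\lambda>0$, the activity, for each of its sites. Their main theorem on the high-activity regime is the following.

\begin{theorem}[{\cite[Theorem 5.1]{WBK}}]\label{thm:main}
For every $\lambda>6.3506$, the maximal hard-core model on $\Z^2$ has at least two Gibbs measures.
\end{theorem}

The method behind this result comes from the standard hard-core model, where maximality is not required. Dobrushin \cite{Dob} proved coexistence there by shifting the interior of a contour by one unit, which makes room for new particles; see \cite{Borgs,GK} for later developments. Blanca, Chen, Galvin, Randall, and Tetali \cite{BCGRT} reached the range $\lambda>5.3506$ by relating contours to \emph{taxi walks}. Following ideas of Koteck\'y and Randall, they also arranged for only long contours to occur, so that only the exponential growth rate of these walks matters. The proof of Theorem~\ref{thm:main} in \cite{WBK} adapts this argument. Its longest step is a case analysis showing that the shifted configuration is again an MIS.

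Subsequent work has treated the triangular lattice, for $\lambda>10^6$ \cite{BKW}, and general periodic graphs \cite{BHW}. The latter paper uses Pirogov--Sinai theory and covers both high and low activity, but its authors report that the resulting numerical ranges are poor. Coexistence at low activity, also proved in \cite{WBK}, is a separate result which we do not address.

\subsection{Overview of the paper and summary of results}
We keep Dobrushin's shift and the use of long contours, and shorten the rest of the argument in three ways.
\begin{enumerate}
\item We compute the sets dominated by the two parts of the shifted configuration. The sites to be added turn out to be exactly those dominated by neither part, which gives independence and maximality together (Lemma~\ref{lem:shift}).
\item We compare one event with its translate under one measure. This replaces the comparison of conditional probabilities under two boundary conditions, and no choice of shift direction is needed.
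\item We take the usual Peierls contour in the dual lattice. By parity it turns at every step, and this is the only special property needed to count it (Lemma~\ref{lem:count}).
\end{enumerate}

The outcome is Theorem~\ref{thm:L}: coexistence holds for $\lambda>\alpha_L^4$, where $\alpha_L$ is the growth rate of self-avoiding walks that turn at every step. Its proof uses no lemma of \cite{WBK} or \cite{BCGRT}. An elementary bound on $\alpha_L$ gives the range $\lambda>6.8542$. To obtain $6.3506$ we quote, as \cite{WBK} does, the computer-assisted estimate for taxi walks in \cite{BCGRT}. Section~\ref{sec:prelim} contains the definitions and this estimate, and Section~\ref{sec:high} contains the proof.

\section{Preliminaries}\label{sec:prelim}

\subsection{Gibbs measures}
We identify a configuration with its set of occupied sites. A site $(x,y)$ is even or odd according to the parity of $x+y$. Let $E$ and $O$ be the sets of even and odd sites, and put $e=(1,0)$ and $U_n=\{-n,\dots,n\}^2$. For $S\subset\Z^2$, write $\partial S$ for the set of edges between $S$ and $S^c$. Write $N[S]$ for the set \emph{dominated} by $S$, that is, $S$ together with all neighbors of its sites. Thus an MIS is an independent set $I$ with $N[I]=\Z^2$. The MISs form a compact set $\cX\subset\{0,1\}^{\Z^2}$, which contains $E$ and $O$.

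\begin{definition}
For finite $\Lambda\subset\Z^2$ and $J\in\cX$, let $\mu_\Lambda^J$ be the probability measure on $\{I\in\cX: I\setminus\Lambda=J\setminus\Lambda\}$ with weights proportional to $\lambda^{|I\cap\Lambda|}$. A probability measure $\mu$ on $\cX$ is a \emph{Gibbs measure} if $\mu=\int\mu_\Lambda^J\,\mu(dJ)$ for every finite $\Lambda$.
\end{definition}

The measures $\mu_\Lambda^J$ are consistent under conditioning, and the law of $I\cap\Lambda$ under $\mu_\Lambda^J$ depends only on the part of $J$ within distance two of $\Lambda$. As usual \cite[Ch.~6]{FV}, it follows that the sequence $(\mu_{U_n}^E)_n$ has weak limit points and that they are Gibbs measures. Translates of Gibbs measures are Gibbs measures.

We also need to know that every pattern which occurs in an MIS has positive probability. The greedy completion used for this is standard; compare \cite[Appendix~A]{WBK}.

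\begin{lemma}\label{lem:support}
If $\mu$ is a Gibbs measure, $K\in\cX$, and $B$ is finite, then $\mu(\{I: I\cap B=K\cap B\})>0$.
\end{lemma}

\begin{proof}
Let $B^{(r)}$ be the set of sites within graph distance $r$ of $B$. For any $J\in\cX$, the set $(K\cap B^{(1)})\cup(J\setminus B^{(2)})$ is independent and dominates all sites outside $B^{(3)}\setminus B$. Add undominated sites one at a time until none is left. The resulting MIS agrees with $K$ on $B$ and with $J$ outside $B^{(3)}$. Hence the event has positive $\mu^J_{B^{(3)}}$-probability for every $J$, and we integrate over $J$.
\end{proof}

\subsection{Walks that turn at every step}
An \emph{L-walk} is a self-avoiding walk in $\Z^2$ whose consecutive steps are perpendicular. Let $c_n$ count the $n$-step L-walks with a prescribed starting point and first step, and set
\[
\alpha_L=\limsup_{n\to\infty}c_n^{1/n}.
\]

Orient each row of $\Z^2$ in the positive direction if its $y$-coordinate is even, and in the negative direction otherwise. Orient the columns in the same way by their $x$-coordinates. A \emph{taxi walk} is a self-avoiding walk that follows this orientation and never turns at two consecutive vertices. Let $t_n$ count the $n$-step taxi walks from the origin.

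\begin{theorem}[{\cite[Theorem 2.2]{BCGRT}}]\label{thm:taxi}
We have $\limsup_{n\to\infty} t_n^{1/n}<1.58746$.
\end{theorem}

The next lemma transfers this bound to L-walks by passing to midpoints of edges. This correspondence between the two lattices is classical \cite{Kas}, and the golden-ratio bound is the argument of \cite[Lemma~2.1]{BCGRT}.

\begin{lemma}\label{lem:walks}
We have $\alpha_L\le(1+\sqrt5)/2$, and $c_{n+1}\le t_n$ for all $n\ge1$. In particular, $\alpha_L^4<6.3506$.
\end{lemma}

\begin{proof}
Consider an L-walk from the origin with steps $d_1=e,d_2,d_3,\dots$, and write $d_{i+2}=s_id_i$ with $s_i=\pm1$. We cannot have $s_i=s_{i+1}=-1$, since four consecutive steps would then sum to zero. The walk is determined by $d_2$ and the signs $s_i$, so $c_n$ is at most twice the $n$th Fibonacci number. This proves the first claim.

Now apply $(x,y)\mapsto(x+y-\frac12,\,x-y-\frac12)$ to the midpoints of the successive edges. The images are distinct, start at the origin, and determine the L-walk. Horizontal steps of the L-walk start at even sites, so the midpoint of a horizontal step $(a,0)$ is sent to a point whose coordinates are both even if $a=1$ and both odd if $a=-1$. The row and the column through this point are therefore oriented with sign $a$. Each image step has such a point as one of its ends, and it equals $(a,0)$ or $(0,a)$. So the image is a walk that follows the orientation. Its $i$th and $(i+1)$st steps are the images of $(d_i+d_{i+1})/2$ and $(d_{i+1}+d_{i+2})/2$, and it turns between them exactly when $s_i=-1$. It is thus a taxi walk, and $c_{n+1}\le t_n$. The last claim follows from Theorem~\ref{thm:taxi} and $1.58746^4<6.3506$.
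\end{proof}

\section{Phase coexistence at high activity}\label{sec:high}

By Lemma~\ref{lem:walks}, the following statement implies Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:L}
Let $\lambda>\alpha_L^4$, and let $\mu$ be a weak limit point of $(\mu_{U_n}^E)_n$. Then $\mu$ and its translate by $e$ are distinct Gibbs measures.
\end{theorem}

We first reduce the theorem to one inequality. Let $B=\{0,\dots,m\}\times\{0\}$, and let
\[
\sO=\{I\in\cX: I\cap B=O\cap B\}
\]
be the event that the odd pattern appears on this segment. Its translate $\sO+e=\{I+e:I\in\sO\}$ is the event that the even pattern appears on $B+e$. We will prove that for every rectangle $\Lambda\supset B$,
\begin{equation}\label{eq:key}
\mu_\Lambda^E(\sO)\le\varepsilon_m\,\mu_\Lambda^E(\sO+e),
\qquad\text{where}\quad
\varepsilon_m=\sum_{k>2m}k\,c_{k-1}\,\lambda^{-k/4}.
\end{equation}
For $\lambda>\alpha_L^4$ the series converges, so we may fix $m$ with $\varepsilon_m<1$. Both events depend on finitely many sites, so \eqref{eq:key} passes to the limit $\mu$. Since $\mu(\sO+e)>0$ by Lemma~\ref{lem:support}, we get $\mu(\sO)<\mu(\sO+e)$, which proves Theorem~\ref{thm:L}. It remains to establish \eqref{eq:key}.

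\subsection{The contour}

\begin{definition}
A \emph{droplet} is a finite nonempty set $W\subset\Z^2$ such that $W$ and $W^c$ are connected and every edge of $\partial W$ has its even end in $W$. It is a \emph{droplet of} $I\in\cX$ if, in addition, no edge of $\partial W$ has an end in $I$.
\end{definition}

\begin{lemma}\label{lem:droplet}
If $I\in\sO$ agrees with $E$ outside a rectangle $\Lambda$, then $I$ has a droplet $W$ with $B\subset W\subset\Lambda$.
\end{lemma}

\begin{proof}
Let $D=I\mathbin{\triangle}E$ be the set of occupied odd sites and vacant even sites, so that $B\subset D\subset\Lambda$. Let $R$ be the component of $D$ containing $B$, and let $W$ be the complement of the infinite component of $R^c$. Then $B\subset W\subset\Lambda$, and both $W$ and $W^c$ are connected. If $uv$ is an edge with $u\in W$ and $v\notin W$, then $u\in R$ and $v\notin D$. If $u$ were odd, both $u$ and $v$ would be occupied. So $u$ is even, $v$ is odd, and both are vacant.
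\end{proof}

\begin{lemma}\label{lem:count}
The number of droplets $W\supset B$ with $|\partial W|=k$ is at most $k\,c_{k-1}$, and is zero for $k\le2m$.
\end{lemma}

\begin{proof}
Since $W$ and $W^c$ are connected, planar duality shows that the edges dual to $\partial W$ form a simple cycle with interior $W$. This cycle is the \emph{contour}. If it went straight through a face of $\Z^2$, the two corners of that face lying in $W$ would be adjacent, and each would be an end of an edge of $\partial W$. Both would then be even, which is impossible. So the contour turns at every step.

Let $j\ge m$ be the largest integer with $(j,0)\in W$. The connected set $W$ meets the columns $0,\dots,j$, and each of them contains at least two edges of $\partial W$. Hence $k\ge2(j+1)>2m$, and there are fewer than $k$ choices for $j$. Traverse the contour starting with the upward step through $(j+\frac12,0)$. Its first $k-1$ steps form an L-walk in the dual lattice, and this walk determines $W$.
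\end{proof}

\subsection{The shift operation}
Let $W$ be a droplet of $I$. We leave $I$ unchanged outside $W$, move it by $e$ inside $W$, and fill the gap that opens up:
\[
\theta_W(I)=P\cup Q\cup F,\qquad
P=I\setminus W,\quad Q=(I\cap W)+e,\quad F=W\setminus(W+e).
\]

\begin{lemma}\label{lem:shift}
Let $W$ be a droplet of $I\in\cX$. Then
\begin{enumerate}
\item[(a)] $\theta_W(I)\in\cX$;
\item[(b)] $\theta_W(I)$ agrees with $I$ on $W^c$ and with $I+e$ on $W+e$;
\item[(c)] $|\theta_W(I)\cap W|=|I\cap W|+|\partial W|/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every site is dominated by $I$, and no site of $I$ has a neighbor across the contour. Therefore
\begin{equation}\label{eq:dom}
N[I\setminus W]=W^c,\qquad N[I\cap W]=W.
\end{equation}
Thus $N[P]=W^c$ and $N[Q]=W+e$, and \emph{$F$ is exactly the set of sites dominated by neither $P$ nor $Q$}. Moreover, $Q\subset N[I\cap W]=W$ is disjoint from $N[P]$. It follows that $P,Q,F$ are disjoint, that no edge joins two of them, and that their union dominates $\Z^2$.

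The sets $P$ and $Q$ are independent because $I$ is. As for $F$, let $W_0$ and $W_1$ be the sets of even and odd sites of $W$. All neighbors of $W_1$ lie in $W_0$. Hence $F=W_0\setminus(W_1+e)$ consists of even sites, which completes (a).

Part (b) holds because $Q$ and $F$ lie in $W$, while $P$ and $F$ avoid $N[Q]=W+e$.

Finally, $|Q|=|I\cap W|$ and $|F|=|W_0|-|W_1|$. Counting the edges with an end in $W_0$ gives $4|W_0|=4|W_1|+|\partial W|$, and (c) follows.
\end{proof}

\begin{proof}[Proof of \eqref{eq:key}]
Fix a droplet $W$ with $B\subset W\subset\Lambda$. Let $\sO_W$ be the set of those $I\in\sO$ that agree with $E$ outside $\Lambda$ and have $W$ as a droplet. By parts (a) and (b) of Lemma~\ref{lem:shift}, $\theta_W$ maps $\sO_W$ injectively into $\sO+e$ and preserves the boundary condition. By part (c), it multiplies weights by $\lambda^{|\partial W|/4}$. Hence
\[
\mu_\Lambda^E(\sO_W)\le\lambda^{-|\partial W|/4}\,\mu_\Lambda^E(\sO+e).
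\]
By Lemma~\ref{lem:droplet}, the sets $\sO_W$ cover the part of $\sO$ in the support of $\mu^E_\Lambda$. Summing over $W$ and applying Lemma~\ref{lem:count} gives \eqref{eq:key}.
\end{proof}

This completes the proof of Theorems~\ref{thm:L} and~\ref{thm:main}.

\begin{remark}
The proof in \cite{WBK} concludes that limits with even and odd boundary conditions differ. This also follows from \eqref{eq:key}. Take $m$ even. The reflection $(x,y)\mapsto(m+1-x,y)$ exchanges $E$ with $O$ and $\sO$ with $\sO+e$. So every limit point of $(\mu_{U_n}^O)_n$ gives more mass to $\sO$ than to $\sO+e$, while for $(\mu_{U_n}^E)_n$ the inequality is reversed.
\hfill$\triangleleft$
\end{remark}

\begin{remark}
The map $\theta_W$ is the shift used in \cite{BCGRT,WBK}, restricted to one direction. What changes is its analysis: the two identities \eqref{eq:dom} replace the site-by-site verification in \cite[Lemma~5.5]{WBK}. The contours of \cite{BCGRT,WBK} are drawn in an auxiliary diagonal lattice, and their structure and number are the subject of \cite[Lemmas~3.1--3.4]{BCGRT}. Here those four statements are replaced by Lemmas~\ref{lem:walks} and~\ref{lem:count}.
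\hfill$\triangleleft$
\end{remark}

\section{Concluding remarks}

Any better bound on $\alpha_L$ improves Theorem~\ref{thm:main} at once. In a recent preprint, Kim and Pinna \cite[Table~8]{KP} obtain $\alpha_L\le1.57790$ by a computer-assisted automaton method. With their bound, Theorem~\ref{thm:L} gives coexistence for all $\lambda\ge6.2$.

The argument also applies to the standard hard-core model. Without maximality, the equalities in \eqref{eq:dom} become inclusions ``$\subset$'', and these still show that $P\cup Q\cup F'$ is independent for every $F'\subset F$. For fixed $W$, this set determines $I$ and $F'$, and it agrees with $I+e$ on $W+e$. Summing over $F'$ gives \eqref{eq:key} with $1+\lambda$ in place of $\lambda$. Coexistence follows for $\lambda>\alpha_L^4-1$. This recovers the theorem of \cite{BCGRT}, and with the bound of \cite{KP} it covers all $\lambda\ge5.2$.

The only part of the proof of Theorem~\ref{thm:main} that cannot be checked by hand is the quoted Theorem~\ref{thm:taxi}. It serves to lower the threshold from $\bigl((1+\sqrt5)/2\bigr)^4<6.8542$ to $6.3506$. We do not know a short computer-free proof that $\alpha_L^4\le6.3506$.

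\begin{thebibliography}{10}

\bibitem{BHW}
A.~Barg, Q.~He, and G.~Wang, \emph{A general framework for crystallization in maximal hard-core models}, arXiv:2610.11042, 2026.

\bibitem{BKW}
A.~Barg, N.~Kashyap, and G.~Wang, \emph{The maximal hard-core model on the triangular lattice}, arXiv:2602.18310, 2026.

\bibitem{BCGRT}
A.~Blanca, Y.~Chen, D.~Galvin, D.~Randall, and P.~Tetali, \emph{Phase coexistence for the hard-core model on $\Z^2$}, Combin. Probab. Comput. \textbf{28} (2019), 1--22; arXiv:1611.01115.

\bibitem{Borgs}
C.~Borgs, J.~Chayes, A.~Frieze, J.~H. Kim, P.~Tetali, E.~Vigoda, and V.~Vu, \emph{Torpid mixing of some Monte Carlo Markov chain algorithms in statistical physics}, Proc. 40th IEEE FOCS, 1999, 218--229.

\bibitem{Dob}
R.~L. Dobrushin, \emph{The problem of uniqueness of a Gibbsian random field and the problem of phase transitions}, Funct. Anal. Appl. \textbf{2} (1968), 302--312.

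\bibitem{FV}
S.~Friedli and Y.~Velenik, \emph{Statistical Mechanics of Lattice Systems: A Concrete Mathematical Introduction}, Cambridge University Press, 2017.

\bibitem{GK}
D.~Galvin and J.~Kahn, \emph{On phase transition in the hard-core model on $\Z^d$}, Combin. Probab. Comput. \textbf{13} (2004), 137--164.

\bibitem{Kas}
P.~W. Kasteleyn, \emph{A soluble self-avoiding walk problem}, Physica \textbf{29} (1963), 1329--1337.

\bibitem{KP}
S.~W.~P. Kim and G.~Pinna, \emph{Existence and bounds of growth constants for restricted walks, surfaces, and generalisations}, arXiv:2509.04568, 2025.

\bibitem{WBK}
G.~Wang, A.~Barg, and N.~Kashyap, \emph{The maximal hard-core model as a recoverable system: Gibbs measures and phase coexistence}, arXiv:2510.19746, 2025.

\end{thebibliography}

\end{document}
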